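\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Sp}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{The Unruh Effect from Passivity Alone}
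\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strich derived the Unruh effect for states that are passive, weakly mixing and noncentral for an essential observer, in a given unitary representation of the symmetry group. We show that passivity suffices. A state of a covariant $C^*$-net that is passive for all conjugates of an essential observer is a finite sum of invariant KMS-states at the Unruh temperatures, a tracial part, and a part on which the symmetry group reduces to the time evolution. The KMS-states have the Reeh-Schlieder property and geometric modular objects. The tracial part vanishes if passivity is required, as by Strich, for all unitaries of the observer's von Neumann algebra. No mixing, locality, spectrum condition, invariance or implementability of the symmetries is assumed. For normal states of a covariant representation, the decomposition inside the laboratory holds for a single observer with an arbitrary generator.
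\end{abstract}

\section{Introduction}
A state is \emph{passive} if no work can be extracted from it \cite{pw78}. Buchholz, Florig and Summers \cite{bfs00,bs04} used this form of the second law to select vacuum states on Anti-de-Sitter space-time, building on the analysis of de-Sitter space-time in \cite{bb99}. Strich \cite{st08} extended their argument to any connected symmetry group $G$ and any observer whose generator $h$ is \emph{essential}. His conclusions are invariance, the Reeh-Schlieder property, geometric modular objects, and the KMS-condition at $\beta=2\pi/|\lambda|$, where $\lambda$ is an eigenvalue of $\ad h$.

Passivity is only one of the hypotheses in \cite{st08}. The group must be unitarily implemented, the observer's Hamiltonian must not be positive, and the state must be weakly mixing and noncentral. The proof also uses that the state \emph{vector} is fixed by the observer's dynamics, which does not follow from passivity (see section \ref{ex}). Kuckert's result for Minkowski space-time \cite[Prop.~6.1]{k02} rests on purity, locality and the spectrum condition. The strongest later result we know of is the Euler Element Theorem of Morinelli and Neeb \cite{mn24}. It needs no essentiality, but it takes the KMS-condition and a Reeh-Schlieder property as its hypotheses.

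The main difficulty is to remove weak mixing. A general passive state is not even a mixture of equilibrium states, and without locality there is no asymptotic abelianness with which to decompose it into pure phases. We prove the following.
\begin{itemize}
\item For one observer and an \emph{arbitrary} generator $h$, a passive normal state splits along central projections of the laboratory algebra into a part on which the expanding and contracting directions of $\ad h$ act trivially, a trace, and finitely many KMS-states at the Unruh temperatures (Theorem \ref{t1}, Corollary \ref{c1}).
\item The trace is absent if the passivity inequality holds for all unitaries, which is how it is formulated in \cite{st08}.
\item If $h$ is essential and a state is passive for all conjugate observers, then the KMS-parts are $G$-invariant and have all the properties listed above. No representation of $G$ need be given in advance (Theorems \ref{t2} and \ref{t3}). For Minkowski, de-Sitter and Anti-de-Sitter space-time this yields a necessary and sufficient condition (Corollary \ref{c2}).
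\end{itemize}

In section 2 we prove a local version of Mautner's argument \cite{ma57} and deduce from it that the dynamics has full Connes spectrum \cite{co73}. Section 3 derives the KMS-condition and the temperature. The idea of studying the joint spectrum of the Hamiltonian and the modular operator is due to Pusz and Woronowicz \cite{pw78}; it was developed by de Canni\`ere \cite{dc82,dc84} and Batty \cite{ba82}. The last step in fixing the temperature, and the commutation relations of the modular conjugation, come from \cite{mn24}. Section 4 contains the applications to quantum field theory and examples showing that each part of the decomposition occurs.

\section{Lie group actions and locally invariant states}
Let $G$ be a connected Lie group with Lie algebra $\g$. Let it act by automorphisms $\alpha_g$ on a unital $C^*$-algebra $\fA$, with norm continuous orbits. On elements with smooth orbit put $\delta_x(A)=\frac{d}{ds}\alpha_{\exp sx}(A)|_{s=0}$, extended complex linearly in $x$. Fix $h\in\g$ and write $D=\ad h$ and $\alpha_t=\alpha_{\exp th}$. Then
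\begin{equation}\label{comm}
\alpha_t\,\delta_x=\delta_{e^{tD}x}\,\alpha_t .
\end{equation}
Let $\fM\subset\fA$ be a unital $C^*$-subalgebra invariant under all $\alpha_t$; it will be the algebra of the laboratory. The smooth observables in the interior of the laboratory form the unital $*$-algebra
\[
\D=\{A\in\fM \text{ smooth}\mid \alpha_g(A)\in\fM\text{ for all $g$ in some neighborhood of }1\}.
\]
It is invariant under all $\alpha_t$ and $\delta_x$. If $A\in\D$, then $\alpha_g(A)\in\D$ for $g$ near $1$.

Decompose $\g=\g^-\oplus\g^0\oplus\g^+$ into $D$-invariant subspaces according to the sign of the real parts of the eigenvalues. Let $\fa$ be the Lie algebra generated by $\g^+$ and $\g^-$. It is an ideal, since $[\g^0,\g^\pm]\subset\g^\pm$. Put
\[
\fb=\fa+\R h,\qquad \Lambda=\{|\lambda|\mid \lambda\neq0\text{ is a real eigenvalue of }D\}.
\]

\begin{defi}
The element $h$ is {\rm weakly essential} if $\fb=\g$. A bounded functional $\varphi$ is {\rm stationary} if $\varphi\circ\alpha_t=\varphi$ on $\D$. It is {\rm locally invariant} if $\varphi\circ\delta_x=0$ on $\D$ for all $x\in\fb$.
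\end{defi}

In \cite{st08}, $h$ is called essential if $\g$ is generated by $h$ and the eigenvectors of $D$ with nonzero real eigenvalues. Such an element is weakly essential. We impose neither condition before section \ref{inv}.

The $x$ with $\varphi\circ\delta_x=0$ on $\D$ form a Lie subalgebra. So for a stationary $\varphi$ it is enough to check local invariance for $x\in\g^\pm$.

\begin{lemma}\label{l1}
A stationary state $\omega$ on $\fA$ is locally invariant if either
\begin{enumerate}
\item $\|\omega\circ\alpha_g-\omega\|\to0$ as $g\to1$, or
\item $\omega\circ\alpha_g$ is stationary for all $g$ near $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A\in\D$ and $x\in\g^\pm$, and take $s$ so small that $\alpha_{\exp sx}(A)\in\D$. Put $g_t=\exp(se^{tD}x)$. Stationarity gives
\[
\omega(\alpha_{\exp sx}A)-\omega(A)=(\omega\circ\alpha_{g_t}-\omega)(\alpha_tA),
\]
and the right side tends to $0$ as $t\to\mp\infty$.

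(b) For $A\in\D$ and $g$ near $1$ we have $\omega(\delta_{\Ad(g)h}A)=\omega(\alpha_g\delta_h\alpha_g^{-1}A)=0$. Differentiating in $g$ gives $\omega(\delta_xA)=0$ for $x\in D\g$, and $D\g$ contains $\g^\pm$.
\end{proof}

\subsection{The energy spectrum}
Let $\omega$ be a stationary state and $(\K,\Omega)$ the GNS-representation of its restriction to $\D$. We omit the symbol for the representation and put $\cR=\D''\subset B(\K)$. The Hamiltonian is defined by $e^{itH}A\Omega=\alpha_t(A)\Omega$, and $\alpha_t$ extends to $\cR$ as $\Ad e^{itH}$. Let $P$ be the projection onto $\ker H$, and let $p\in\cR$ be the support of $\omega$. Thus $p$ is $\alpha_t$-invariant, and for $A\in\cR$ we have $A\Omega=0$ if and only if $Ap=0$. Square brackets around a set of vectors denote its closed span.

For $k\in L^1(\R)$ let $A_k=\int k(t)\alpha_t(A)\,dt$, so that $A_k\Omega=\hat k(H)A\Omega$. We write $\Spec(A)$ for the Arveson spectrum. It contains the spectral support of $A\Omega$, and equals it if $A=Ap$. For open $I\subset\R$ let $\cR(I)$ be the space of elements with compact spectrum in $I$. Then $\cR(I)^*=\cR(-I)$ and $\cR(I)\cR(I')\subset\cR(I+I')$. A flow on a von Neumann algebra $\cN$ has \emph{full Connes spectrum} if $e\cN(I)e\neq0$ for every nonzero invariant projection $e$ and every nonempty open $I$.

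A \emph{mean} of $A\in\cR$ is a weak cluster point $\bar A$ of $T^{-1}\int_0^T\alpha_s(A)\,ds$ as $T\to\infty$, or as $T\to-\infty$. It is invariant and satisfies $\bar A\Omega=PA\Omega$.

Finally, let $1-z$ be the projection onto the common kernel of the operators $\delta_x(A)$ with $A\in\D$ and $x\in\g^+\cup\g^-$. It makes no difference to allow all $x\in\fa$. This kernel is invariant under $\cR'$ and $e^{itH}$. It is also invariant under $\D$, because $\delta_x(A)B=\delta_x(AB)-A\delta_x(B)$. Hence $z$ is an invariant central projection of $\cR$.

\begin{lemma}\label{l2}
Let $\omega$ be a locally invariant state.
\begin{enumerate}
\item For every $\xi\in P\K$ the functional $(\xi,\,\cdot\,\Omega)$ is locally invariant.
\item If $H\geq0$ on $(1-p)\K$, then $z\leq p$ and the flow on $\cR z$ has full Connes spectrum.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=\delta_x(A)$ with $A\in\D$ and $x\in\g^+$. For $x\in\g^-$ one reverses the signs of $s$ and $t$ below. Put $x_t=e^{tD}x$. If $\varphi$ is locally invariant and $C\in\D$ is a contraction, then (\ref{comm}) and the Leibniz rule give
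\[
\varphi\big(Y^*\alpha_s(C)\alpha_t(Y)\big)=-\varphi\big(\delta_{x_t}(Y^*)\alpha_s(C)\alpha_t(A)\big)-\varphi\big(Y^*\alpha_s(\delta_{x_{t-s}}C)\alpha_t(A)\big).
\]
The last term tends to $0$ as $s\to\infty$. So there are $c,\kappa>0$, independent of $C$, with
\begin{equation}\label{decay}
\limsup_{s\to\infty}\big|\varphi\big(Y^*\alpha_s(C)\alpha_t(Y)\big)\big|\leq c\,e^{-\kappa|t|}\qquad(t\leq0).
\end{equation}
If the Fourier transform of a finite positive measure satisfies such a bound for $t\leq0$, then by symmetry it does so for all $t$. The measure then has a real analytic density, so it is zero or has support $\R$.

(a) Taking $C=1$ and $\varphi=\omega$ shows that the spectral measure of $Y\Omega$ has no atoms. Thus $PY\Omega=0$, which proves (a).

(b) Let $e\leq pz$ be a nonzero invariant projection. For every $Y$ as above, a mean satisfies $\bar Y\Omega=0$, hence $\bar Yp=0$ and $\omega(eYe)=\omega(e\bar Ye)=0$. So $\varphi=\omega(e\cdot e)$ is locally invariant. Since $e\leq z$, we can choose $Y$ with $Ye\neq0$, and then $\eta=Ye\Omega\neq0$. By (\ref{decay}) with $C=1$, the spectral support of $\eta$ is $\R$. In particular $p\eta\neq0$.

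We claim that \emph{if $f\leq p$ is an invariant projection and $f\eta\neq0$, then the spectral support of $f\eta$ contains $(-\infty,0)$}. By Kaplansky's theorem there are positive contractions $C_i\in\D$ converging strongly to $f$. Take means $\bar C_i$ for $T\to\infty$, and a weak cluster point $b$ of the $\bar C_i$. Then $b\in\cR$ is positive and invariant, and (\ref{decay}) gives
\[
|(\eta,b\,e^{itH}\eta)|\leq c\,e^{-\kappa|t|}\qquad(t\leq 0).
\]
Moreover $b\Omega=Pf\Omega=f\Omega$. So $bp=f$ and $b=f+(1-p)b(1-p)$. The positive measure with Fourier transform $(\eta,be^{itH}\eta)$ is therefore the spectral measure of $f\eta$ plus a positive measure on $[0,\infty)$. It is nonzero, so its support is $\R$. This proves the claim.

For an open interval $I\subset(-\infty,0)$ let $f_I\leq p$ be the projection onto $[p\cR(I)e\K]$. It lies in $\cR$ and is invariant. If $\hat k\in C_c^\infty(I)$, then
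\[
\hat k(H)(p-f_I)\eta=(p-f_I)Y_ke\Omega=0 .
\]
The claim gives $f_I\eta=p\eta$. Hence $f_If_{I'}\neq0$ for any two such intervals, and there are $B\in p\cR(I)e$ and $B'\in p\cR(I')e$ with $B^*B'\neq0$. This element lies in $e\cR(I'-I)e$. Every nonempty open set contains some $I'-I$, so $p\cR pz$ has full Connes spectrum.

Suppose $(1-p)z\neq0$. As $\Omega$ is cyclic, there is a nonzero $B\in(1-p)\cR pz$ with spectrum in some interval $[-r,r]$. Let $e\leq pz$ be the supremum of the right supports of the $\alpha_t(B)$, and choose $0\neq C\in e\cR((-\infty,-r))e$. Then $\alpha_t(B)C\neq0$ for some $t$. So $\alpha_t(B)C\Omega$ is a nonzero vector of negative energy in $(1-p)\K$, a contradiction.
\end{proof}

\section{Passive states and $\beta$-KMS-states}
\begin{defi}
A state $\omega$ is {\rm passive} if
\begin{equation}\label{pass}
-i\,\omega(u^*\delta_h(u))\geq0
\end{equation}
for all $u=e^{iA}$ with $A=A^*\in\D$. It is {\rm fully passive} if it is stationary and $(u\Omega,Hu\Omega)\geq0$ for every unitary $u\in\cR$. The latter inequality means that the spectral measure $\mu$ of $u\Omega$ satisfies $\int_{E<0}|E|\,d\mu\leq\int_{E>0}E\,d\mu$ in $[0,\infty]$.
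\end{defi}

The first notion is implied by that of \cite{pw78}. The second is condition (P) of \cite{st08}, restricted to $\cR$, and it implies the first. A $\beta$-KMS-state with $0<\beta<\infty$ is fully passive by Jensen's inequality, because $\int e^{-\beta E}d\mu=\|u^*\Omega\|^2=1$.

For $u=e^{i\varepsilon A}$ one has $u^*\delta_hu=i\varepsilon\,\delta_hA+\frac12\varepsilon^2[A,\delta_hA]+O(\varepsilon^3)$. Hence a passive state is stationary and satisfies $(A\Omega,HA\Omega)\geq0$ for $A=A^*\in\D$. Apply this to $A_k$ with real $k\in C_c^\infty(\R)$, and then approximate real Schwartz functions $k$ and selfadjoint $A\in\cR$. Splitting a general element into its real and imaginary parts, we get
\begin{equation}\label{second}
(A\Omega,HA\Omega)+(A^*\Omega,HA^*\Omega)\geq0\qquad\text{for $A\in\cR$ with compact spectrum.}
\end{equation}

\subsection{The temperature as a central observable}
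\begin{lemma}\label{l3}
Let $\cN\subset B(\K)$ be a von Neumann algebra with cyclic and separating vector $\Omega$ and modular operator $\Delta$. Let $\Ad e^{itH}$, with $H\Omega=0$, be a flow on $\cN$ that has full Connes spectrum and satisfies (\ref{second}). Then $\Delta=e^{-\beta H}$ for a selfadjoint operator $\beta\geq0$ whose spectral projections are invariant and central in $\cN$.
\end{lemma}
\begin{proof}
The operators $H$ and $L=-\log\Delta$ commute and generate an action $\gamma$ of $\R^2$ on $\cN$. In this proof, spectra and spectral subspaces refer to $\gamma$. Since $A^*\Omega=J\Delta^{1/2}A\Omega$ and $JHJ=-H$, inequality (\ref{second}) reads $(A\Omega,H(1-e^{-L})A\Omega)\geq0$. So the joint spectrum of $(H,L)$ lies in
\[
Q=\{(E,\ell)\in\R^2\mid E\ell\geq0\}.
\]
For open $S\subset\R^2$ let $l(S)$ be the projection onto $[\cN(S)\K]$. It lies in the center of the fixed point algebra $\cN^\gamma$. Write this center as $C(X)$ and identify its projections with the clopen subsets of $X$. Partitions of unity show that $l(\bigcup S_i)=\bigvee l(S_i)$. For $\xi\in X$ define
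\[
\Sigma_\xi=\{v\mid\xi\in l(S)\text{ for all open }S\ni v\},\qquad
\Gamma_\xi=\bigcap_{e\ni\xi}\Spec(\gamma|_{e\cN e}).
\]
Then $0\in\Sigma_\xi\subset Q$ and $\Gamma_\xi=-\Gamma_\xi$. By compactness, if $S$ is bounded and $\xi\in l(S)$, then $\Sigma_\xi$ meets $\overline S$.

\emph{Step 1: $\Gamma_\xi+\Sigma_\xi\subset\Sigma_\xi$.} Let $w\in\Gamma_\xi$ and $v\in\Sigma_\xi$, and suppose $\xi\notin l(S')$ for an open $S'\ni w+v$. Choose open $T\ni w$ and $S\ni v$ with $T+S\subset S'$. The projection $e=l(S)(1-l(S'))$ contains $\xi$, so there is $0\neq A\in e\cN(T)e$. As $Al(S)=A$, there is $B\in\cN(S)$ with $AB\neq0$. But $AB\in\cN(S')$ gives $AB=e\,l(S')AB=0$.

\emph{Step 2: for a dense set of $\xi$, the set $\Gamma_\xi$ projects onto the $E$-axis.} Full Connes spectrum gives $l(\{\pm E>n\})=1$ for all $n\in\mathbb N$. By Baire's theorem there is a dense set $X_0\subset X$ with the following property: for $\xi\in X_0$ and every $n$ there are bounded open sets $S^\pm\subset\{\pm E>n\}$ with $\xi\in e_0:=l(S^+)l(S^-)$.

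Let $T\subset\{|E|<n\}$ be open and $0\neq A\in e_0\cN(T)e_0$. Then $A^*\cN(S^\pm)\neq0$, so both sets $S^\pm-T$ meet $Q$. Letting $T$ shrink to a point, we see that every $(E,\ell)\in\Spec(\gamma|_{e_0\cN e_0})$ with $|E|<n$ satisfies $\inf_{S^-}\ell\leq\ell\leq\sup_{S^+}\ell$.

Now let $\xi\in e\leq e_0$. The spectrum of $\gamma$ on $e\cN e$ has dense projection to the $E$-axis, and it is bounded over $(-n,n)$. So it meets each line $E=E_0$ with $|E_0|<n$ in a nonempty compact set. These sets decrease with $e$, and hence $\Gamma_\xi$ meets the line as well.

\emph{Step 3: for $\xi\in X_0$, the set $\Sigma_\xi$ is a line $\ell=b_\xi E$ with $0\leq b_\xi<\infty$.} By Step 1 the group generated by $\Gamma_\xi$ lies in $Q$. A lattice of rank two meets every open quadrant, so $\Gamma_\xi$ lies in a line through $0$. By Step 2 it is the whole line, and the slope is finite and nonnegative. No other translate of this line lies in $Q$. Step 1 therefore gives $\Sigma_\xi=\Gamma_\xi$.

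\emph{Step 4.} For $b>0$ let $C_b=\{|\ell|<b|E|\}$ and $e_b=l(C_b)$. Then $e_b=\bigvee_{b'<b}e_{b'}$, and $\bigvee_be_b=1$ by Step 3. By definition the joint spectrum on $(1-e_b)\K$ avoids $C_b$. On $e_b\K$ it lies in $\overline{C_b}$. Otherwise $l(S)l(T)\neq0$ for some bounded open sets with $\overline S\subset C_b$ and $\overline T\cap\overline{C_b}=\emptyset$. For $\xi\in X_0\cap l(S)l(T)$ the line $\Sigma_\xi$ would meet both $\overline S$ and $\overline T$, which is impossible.

Let $b<b'$. An element of $e_b\cN(1-e_{b'})$ has spectrum in $\overline{C_b}\setminus C_{b'}=\{0\}$. So it lies in $\cN^\gamma$, commutes with $e_b$, and vanishes. Thus the central support of $e_b$ is at most $e_{b'}$. Taking the supremum over $b<b'$ shows that $e_{b'}$ is central.

Define $\beta$ by $1_{[0,b)}(\beta)=e_b$. We have shown that $|L|\leq b|H|$ where $\beta<b$, that $|L|\geq b|H|$ where $\beta\geq b$, and that $HL\geq0$. Hence $L=\beta H$.
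\end{proof}

\subsection{Infinite temperature}
The next lemma replaces the assumption of noncentrality. Its proof is modelled on Aleksandrov's construction of inner functions by successive corrections \cite{al82}.

\begin{lemma}\label{l4}
Let $\cN$ be a von Neumann algebra with a faithful normal tracial state $\tr$ and a trace preserving flow of full Connes spectrum. Then $\cN$ contains a unitary whose Arveson spectrum lies in $(-\infty,-1]$.
\end{lemma}
\begin{proof}
\emph{Step 1: there is a constant $c_0>0$ such that, for every central $0\leq c\leq1$ with $d=\tr(c)>0$ and every $T$, some contraction $y$ with spectrum in $[-T-2,-T+1]$ satisfies $\|cy\|_2\geq c_0d^2$.}

Let $I=(-T-1,-T)$ and let $\mathcal E$ be the trace preserving expectation onto the fixed point algebra. Take a maximal family of nonzero $y_j\in\cN(I)$ with
\[
s=\sum_j\mathcal E(y_j^*y_j+y_jy_j^*)\leq1 .
\]
Then $s=1$. Otherwise $e=1_{[0,1-\varepsilon]}(s)\neq0$ for some $\varepsilon>0$, and a small element of $e\cN(I)e$ could be added to the family. Pass to a large finite subfamily and approximate $\mathcal E$ by a convex combination of time translations, using the mean ergodic theorem. This gives a finite family in $\cN(I)$, again denoted by $y_j$, such that $r=\sum y_j^*y_j$ and $r'=\sum y_jy_j^*$ satisfy $\|r+r'-1\|_2\leq d^2/2$.

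Let $Y=\sum\zeta_jy_j$ with independent, uniformly distributed phases $\zeta_j$. Then
\begin{gather*}
\mathbb E\|cY\|_2^2=\tfrac12\tr\big(c^2(r+r')\big)\geq d^2/4,\\
\mathbb E\,\tr|Y|^4\leq\tr(r^2)+\tr(r'^2)\leq\|r+r'\|_2^2\leq4 .
\end{gather*}
Put $M=8/d$ and $Y'=Y\,1_{[0,M]}(|Y|)$, so that $\mathbb E\|Y-Y'\|_2^2\leq4/M^2=d^2/16$. Choose a Schwartz function $k$ with $0\leq\hat k\leq1$, $\hat k=1$ on $I$ and $\operatorname{supp}\hat k\subset[-T-2,-T+1]$. Its norm $\|k\|_1$ can be taken independent of $T$. Since $Y_k=Y$, we have $\|Y'_k-Y\|_2\leq\|Y'-Y\|_2$. So $\|cY'_k\|_2\geq d/4$ for some choice of the phases. Take $y=Y'_k/(M\|k\|_1)$ and $c_0=1/(32\|k\|_1)$.

\emph{Step 2: enlarging a contraction.} Let $f$ be a contraction with compact spectrum. The elements $a=(1-ff^*)^2$ and $b=(1-f^*f)^2$ have the same center valued trace $c$. Suppose that $d=\tr(c)=\|1-f^*f\|_2^2$ is positive. Apply Dixmier's averaging theorem and replace the unitaries by their Fej\'er means. We obtain finite convex combinations $a'=\sum\mu_iu_i^*au_i$ and $b'=\sum\nu_jv_jbv_j^*$, where the $u_i,v_j$ are contractions with compact spectrum, such that
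\[
\|a'-c\|_2+\|b'-c\|_2\leq c_0^2d^4/2 .
\]
With $y$ from Step 1 put $w_{ij}=\frac12(1-ff^*)u_iyv_j(1-f^*f)$. Then
\[
4\sum_{i,j}\mu_i\nu_j\|w_{ij}\|_2^2=\tr(a'yb'y^*)\geq\|cy\|_2^2-c_0^2d^4/2\geq c_0^2d^4/2 .
\]
So some $w=w_{ij}$ has $\|w\|_2^2\geq c_0^2d^4/8$. For large $T$ the compact set $\Spec(w)$ lies to the left of $-1$ and of $\Spec(f)$.

Moreover $f+w$ is a contraction. Indeed, for unit vectors $\xi,\eta$ let $\rho=\min(\|f\xi\|,\|f^*\eta\|)$. Both $\|(1-f^*f)\xi\|^2$ and $\|(1-ff^*)\eta\|^2$ are at most $1-\rho^2$, so
\[
|(\eta,(f+w)\xi)|\leq\rho+\tfrac12(1-\rho^2)\leq1 .
\]

\emph{Step 3.} Start with $f_0=0$ and iterate Step 2, stopping if $d=0$. The increments have disjoint spectra in $(-\infty,-1]$ and are therefore orthogonal. Since $\|f_n\|\leq1$, the $f_n$ converge in $\|\cdot\|_2$ to a contraction $u$, and $\sum d_n^4<\infty$. Thus $u^*u=1$, and $u$ is unitary because $\cN$ is finite.
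\end{proof}

\subsection{The value of the temperature}
We use two known results. The first is Araki's theorem \cite[Theorem 3.1]{ar73}. If $\Omega$ is cyclic and separating for a von Neumann algebra containing $C_1,\dots,C_n$, then $\Delta^{w_1}C_1\cdots\Delta^{w_n}C_n\Omega$ is defined and continuous for $\Re w_j\geq0$, $\sum\Re w_j\leq\frac12$, and holomorphic in the interior. By the Edge-of-the-Wedge theorem, a $\beta$-KMS-state with $0<\beta<\infty$ therefore has the following property.
\begin{quote}
{\bf(UC)} (Unique Continuation): For $\psi\in\K$ and $C_j\in\D$, if the function $(\psi,\alpha_{t_1}(C_1)\cdots\alpha_{t_n}(C_n)\Omega)$ vanishes near $0\in\R^n$, then it vanishes identically.
\end{quote}
The same holds for a finite mixture of such states at different temperatures, by using the smallest of the tubes. A summand with $H=0$ may be included.

The second result concerns standard subspaces, that is, closed real subspaces $\mathsf V$ with $\mathsf V\cap i\mathsf V=0$ and $\mathsf V+i\mathsf V$ dense.
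\begin{quote}
{\bf Euler Element Theorem} \cite[Theorem 3.1]{mn24}. Let $T$ be a unitary representation with discrete kernel of a connected Lie group, $m$ an element of its Lie algebra, and $\mathsf V$ a standard subspace with $T_{\exp tm}=\Delta_{\mathsf V}^{-it/2\pi}$. Suppose that $\bigcap_{k\in V}T_k\mathsf V$ has dense complex span for some neighborhood $V$ of $1$. Then $(\ad m)^3=\ad m$, and $J_{\mathsf V}T_{\exp x}J_{\mathsf V}=T_{\exp(e^{i\pi\ad m}x)}$ for all $x$.
\end{quote}

So far we have neither a representation nor the cyclicity needed here. We now construct both. Let $G_\fb$ be the simply connected group with Lie algebra $\fb$, acting through its homomorphism to $G$. Let $\F=\F^*\subset\D$, and let $N\subset G_\fb$ be a connected open neighborhood of $1$ with $\alpha_g(\F)\subset\D$ for all $g\in N$. Such an $N$ exists whenever $\F$ is finite. For open $V\subset G_\fb$ let $\cP(V)$ be the unital algebra generated by the $\alpha_g(\F)$ with $g\in V$. Put $\K_\F=[\cP(N)\Omega]$.

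\begin{lemma}\label{l5}
Let $\omega$ be a locally invariant state with property (UC).
\begin{enumerate}
\item $[\cP(V)\Omega]=\K_\F$ for every nonempty open $V\subset N$.
\item There are a continuous unitary representation $T$ of $G_\fb$ on $\K_\F$ and an open neighborhood $V$ of $1$ such that $T_kA\Omega=\alpha_k(A)\Omega$ for $k\in V$ and $A\in\cP(V)$.
\item Suppose that $\omega$ is a $\frac{2\pi}{\lambda}$-KMS-state, $\lambda>0$, with modular conjugation $J$. Then $T_{\exp x}=1$ for $x\in(D^3-\lambda^2D)\fb$. For all $x\in\fb$,
\[
JT_{\exp x}J=T_{\exp\tau_\lambda x},\qquad\text{where }\tau_\lambda=1-2\lambda^{-2}D^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $OV'\subset N$, where $V'$ is open and $O$ is a connected open neighborhood of $1$. For $A\in\cP(V')$, local invariance shows that $k\mapsto\omega(\alpha_k(A^*A))$ has zero derivative on $O$. So for $k\in O$ the map $A\Omega\mapsto\alpha_k(A)\Omega$ defines an isometry $T_k$ on $[\cP(V')\Omega]$.

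(a) Let $\psi\perp\cP(V)\Omega$ and $F_1,\dots,F_n\in\F$. Consider
\[
f(g_1,\dots,g_n)=(\psi,\alpha_{g_1}(F_1)\cdots\alpha_{g_n}(F_n)\Omega)
\]
on $N^n$. The interior $Z$ of its zero set contains $V^n$, so it suffices to show that $Z$ is closed in $N^n$.

Let $(g_j^0)\in N^n$ lie in the closure of $Z$. Choose a symmetric $O$ as above with $O^4g_j^0\subset N$ for all $j$, and put $V'=\bigcup_jO^3g_j^0$. Choose $\varepsilon>0$ with $\exp th\in O$ for $|t|<\varepsilon$. For $k\in O$, $g_j\in Og_j^0$ and $|t_j|<\varepsilon$ we have
\[
f\big((\exp(t_j\Ad(k)h)\,g_j)_j\big)=(T_k^*\psi,\alpha_{t_1}(C_1)\cdots\alpha_{t_n}(C_n)\Omega),\qquad C_j=\alpha_{k^{-1}g_j}(F_j).
\]
If $(g_j)\in Z$, this vanishes for small $t_j$, and by (UC) for all $|t_j|<\varepsilon$. The same applies to points near $(g_j)$. Hence these moves take $Z\cap\prod_jOg_j^0$ into $Z$.

By analyticity, the $\Ad(k)h$ with $k\in O$ span an ideal of $\fb$. It contains $h$ and $\g^\pm=D\g^\pm$, so it is $\fb$. Choose a basis $h_1,\dots,h_d$ among them. Each element near $1$ is a product $\exp(s_1h_1)\cdots\exp(s_dh_d)$ with small $s_i$. So $(g^0_j)$ is reached by $d$ small moves from any sufficiently close point of $Z$, and it lies in $Z$.

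(b) Take a connected symmetric $V$ with $V^3\subset N$, and use $O=V$ and $V'=V^2$. By (a) the $T_k$ are unitaries on $\K_\F$. They depend continuously on $k$. If $k,k',kk'\in V$, then $T_kT_{k'}=T_{kk'}$ on the dense subspace $\cP(V)\Omega$. This local representation extends to the simply connected group $G_\fb$.

(c) We have $T_{\exp th}=e^{itH}|_{\K_\F}$ for small $t$, hence for all $t$. Let $\mathsf V=\overline{\cR_{\rm sa}\Omega}\cap\K_\F$, a standard subspace of $\K_\F$. It is invariant under $\Delta^{it}=e^{-2\pi itH/\lambda}$. So $\mathsf V+i\mathsf V$ is a core for $\Delta^{1/2}|_{\K_\F}$, and the modular objects of $\mathsf V$ are the restrictions of $\Delta$ and $J$. Each $T_k\mathsf V$ with $k\in V$ contains $\cP(V)_{\rm sa}\Omega$, whose complex span is dense by (a). Now apply the Euler Element Theorem to $G_\fb/\ker T$ and the image $m$ of $h/\lambda$. Note that $(\ad m)^3=\ad m$ implies $e^{i\pi\ad m}=1-2(\ad m)^2$.
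\end{proof}

\begin{thm}\label{t1}
Let $h\in\g$ be arbitrary, and let $\omega$ be a passive and locally invariant state. Then there are invariant central projections of $\cR$ with
\[
1=z_0+z_{\tr}+\sum_{\lambda\in\Lambda}z_\lambda
\]
such that
\begin{enumerate}
\item $z_0\,\delta_x(A)=0$ for all $x\in\fa$ and $A\in\D$;
\item $\omega$ is a trace on $\cR z_{\tr}$, and $z_{\tr}=0$ if $\omega$ is fully passive;
\item $\omega$ satisfies the KMS-condition on $\cR z_\lambda$ at inverse temperature $2\pi/\lambda$, and $z_\lambda\delta_x(A)=0$ for $x\in(D^3-\lambda^2D)\fb$ and $A\in\D$;
\item the modular group of $\cR z_\lambda$ has full Connes spectrum. In particular, if $\cR z_\lambda$ is a factor, it is of type {\rm III}$_1$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $z_0=1-z$, so that (a) holds. If $A=(1-p)A$, then $A^*\Omega=0$. So (\ref{second}) shows that $H\geq0$ on $(1-p)\K$. By Lemma \ref{l2}, the vector $z\Omega$ is separating for $\cR z$, and the Connes spectrum is full. Lemma \ref{l3} gives $\Delta=e^{-\beta H}$ on $z\K$ with $\beta$ central.

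Let $z_{\tr}\leq z$ be the projection onto $\ker\beta$. There $\Delta=1$, so $\omega$ is a trace on $\cR z_{\tr}$. If $z_{\tr}\neq0$, take the unitary $u\in\cR z_{\tr}$ of Lemma \ref{l4}. The vector $(u+1-z_{\tr})\Omega$ has no component of positive energy and a nonzero component of negative energy. So $\omega$ is not fully passive. This proves (b).

Next we show that $\beta$ is discrete. Let $\Theta$ be the set of $b>0$ such that $e^{i\mu b}=1$ for some eigenvalue $\mu$ of $D$ with $\Re\mu\neq0$. This set is closed and discrete. Let $q$ be the spectral projection of $\beta$ for a compact subset of $(0,\infty)\setminus\Theta$, and suppose $q\neq0$. The space
\[
\fk=\{x\in(\g^++\g^-)_\C\mid q\,\delta_x(\D)=0\}
\]
is $D$-invariant by (\ref{comm}). It is a proper subspace because $q\leq z$. So there are $x\in(\g^++\g^-)_\C\setminus\fk$ and an eigenvalue $\mu$ as above with $Dx-\mu x\in\fk$. Then $q\,\alpha_t(\delta_xA)=e^{\mu t}q\,\delta_x(\alpha_tA)$. For every spectral projection $q'\leq q$ of $\beta$ and all $A,B\in\D$, Lemma \ref{l2}(a) now gives
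\[
\omega\big(q'B\,\alpha_t(\delta_xA)\big)=-e^{\mu t}\,\omega\big(q'\,\delta_x(B)\,\alpha_t(A)\big).
\]
Approximating $\beta q$ by step functions, we may replace $t$ by $t\beta$:
\[
(B^*\Omega,\,q\Delta^{-it}\delta_x(A)\Omega)=-(\delta_x(B)^*\Omega,\,q\,e^{\mu\beta t}\Delta^{-it}A\Omega).
\]
Since $\beta q$ is bounded and central, the modular condition allows us to continue both sides to $t=i$. This yields
\[
\omega\big(q\,\delta_x(A)B\big)=-\omega\big(q\,e^{i\mu\beta}A\,\delta_x(B)\big).
\]
By Lemma \ref{l2}(a) the left side equals $-\omega(qA\,\delta_x(B))$. As $A$ is arbitrary, $(e^{i\mu\beta}-1)q\,\delta_x(B)\Omega=0$. The first factor is invertible on $q\K$, and $q\leq p$. So $q\,\delta_x(B)=0$ for all $B$, contradicting $x\notin\fk$.

Thus $z-z_{\tr}$ is a sum of eigenprojections of $\beta$. Let $z_\lambda\neq0$ be the one with eigenvalue $2\pi/\lambda$. After normalization, $\omega(z_\lambda\,\cdot)$ is a $\frac{2\pi}{\lambda}$-KMS-state, and it is locally invariant by Lemma \ref{l2}(a). Apply Lemma \ref{l5} to it with $\F=\{A,A^*\}$. For $x\in(D^3-\lambda^2D)\fb$ we get $\delta_x(A)z_\lambda\Omega=0$, hence $z_\lambda\delta_x(A)=0$. If $\lambda\notin\Lambda$, then $D^3-\lambda^2D$ is invertible on $\g^\pm$. This would give $z_\lambda\leq1-z$, a contradiction. So (c) holds, and (d) follows from Lemma \ref{l2} and \cite{co73}.
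\end{proof}

\section{Application to AQFT}
\subsection{Basic Setup}
Let $G$ act on a space-time by isometries or conformal maps. We consider an isotonous net $\lO\mapsto\fA(\lO)$ of unital $C^*$-subalgebras of $\fA$ with $\alpha_g(\fA(\lO))=\fA(g\lO)$, where $\alpha$ is as in section 2. No commutation relations are imposed.

An observer travels along an orbit of $\exp(\R h)$. The laboratory is an open set $W$ invariant under this flow, and $\fM=\fA(W)$. It may be the wedge of \cite{st08}, or an arbitrarily thin tube around the worldline. A region $\lO$ is \emph{properly contained} in $W$ if $V\lO\subset W$ for some neighborhood $V$ of $1$. Smearing with test functions on $G$ then shows that $\fA(\lO)$ lies in the norm closure of $\D$. We take $\fA$ to be generated by the translates $\alpha_g(\D)$. This plays the role of weak additivity, and it can always be arranged by passing to a subalgebra.

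We call the framework of \cite{st08} the \emph{spatial setting}. There one is given a net of von Neumann algebras $\A(\lO)$ with global algebra $\A$, covariant under a continuous unitary representation $U$, and a cyclic vector $\Omega$. The translates of some $\A(\lO)$, with $\lO$ properly contained in $W$, generate $\A$. To include this case, form $\D$ from the elements of $\A(W)$ that are norm smooth under $\Ad U$. Let $\fA$ be generated by the translates of $\D$, and put $\fA(\lO)=\fA\cap\A(\lO)$. By smearing, $\fA$ is weakly dense in $\A$, and the weak closure of $\D$ contains $\A(\lO)$ for every $\lO$ properly contained in $W$.

Normal states in the spatial setting satisfy condition (a) of Lemma \ref{l1}. So we have the following.

\begin{cor}\label{c1}
In the spatial setting, the conclusions of Theorem \ref{t1} hold for every $h\in\g$ and every normal state that is passive for the single observer $(h,W)$.
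\end{cor}

\subsection{Invariance and Reeh-Schlieder Property}\label{inv}
The conjugate observers are the pairs $(\Ad(g)h,gW)$. Accordingly, a state $\omega$ on $\fA$ is (fully) \emph{passive for all observers} if every $\omega\circ\alpha_g$ is (fully) passive. By Lemma \ref{l1}(b), Theorem \ref{t1} applies to such a state. Let $(\Hi,\Omega)$ be its GNS-representation on $\fA$, so that $\K=[\D\Omega]\subset\Hi$. For each of the projections $z_i$ of Theorem \ref{t1} put
\[
\Omega_i=z_i\Omega,\qquad\Hi_i=z_i\K,\qquad\omega_i=(\Omega_i,\,\cdot\,\Omega_i).
\]

\begin{thm}\label{t2}
Let $h$ be weakly essential, and let $\omega$ be any state on $\fA$ that is passive for all observers. Then
\begin{enumerate}
\item $\omega=\omega_0+\omega_{\tr}+\sum_{\lambda\in\Lambda}\omega_\lambda$ on $\fA$. For $i\in\{0\}\cup\Lambda$ the functional $\omega_i$ is $G$-invariant and $\Hi_i=[\fA\Omega_i]$. So $U_i(g)A\Omega_i=\alpha_g(A)\Omega_i$ defines a unitary representation of $G$ on $\Hi_i$. The representation $U_0$ is trivial on $\exp\fa$.
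\item If $\omega$ is fully passive, then $\omega_{\tr}=0$, the state $\omega$ is $G$-invariant, and the $z_i$ lie in the center of $\fA''$.
\item Let $\Omega'$ be a sum of some of the $\Omega_\lambda$, to which $\Omega_0$ may be added if $\fa=\g$. Let $\lO$ be properly contained in $W$, and let the translates of $\fA(\lO)$ generate $\fA''$. Then $[\fA(V\lO)\Omega']=[\fA\Omega']$ for every open neighborhood $V$ of $1$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: all observers see the same state.} Let $k\in G$, $g=\exp x$ with $x\in\g^\pm$, and $A\in\D$. Then
\begin{equation}\label{asym}
\|\alpha_{kg}\alpha_s(A)-\alpha_k\alpha_s(A)\|=\|\alpha_{\exp(e^{-sD}x)}(A)-A\|\to0\qquad(s\to\pm\infty).
\end{equation}
Since $\omega\circ\alpha_{kg}$ and $\omega\circ\alpha_k$ are stationary, they agree on $\D$. The sets $\exp\g^\pm$ and $\exp\R h$ generate $G$, so $\omega\circ\alpha_g=\omega$ on $\D$ for all $g\in G$.

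Therefore $S_gA\Omega=\alpha_g(A)\Omega$ defines isometries $S_g:\K\to\Hi$. They satisfy $S_gA=\alpha_g(A)S_g$ for $A\in\D$, and $S_{g\exp th}=S_ge^{itH}$. Applying (\ref{asym}) to $\Omega$ and averaging over $s$ gives $S_{kg}P=S_kP$ for $g\in\exp\g^\pm$. Hence $S_gP=P$ for all $g\in G$. In particular $S_g\Omega_i=\Omega_i$.

\emph{Step 2: cyclicity.} Here $G_\fb$ is the universal cover of $G$. Let $\Omega'\neq0$ be as in (c). Its normalized vector state is locally invariant and has property (UC), so Lemma \ref{l5} applies to it. The isometry $S_g$ maps $[\cP(V)\Omega']$ onto $[\cP(gV)\Omega']$. Hence, for each $g$, the space $[\cP(V)\Omega']$ is the same for all nonempty open $V\subset gN$. By connectedness it does not depend on $g$. It is therefore invariant under all $\alpha_g(\F)$, and
\begin{equation}\label{rs}
[\cP(V)\Omega']=\K_\F=[\cP(G_\fb)\Omega']\qquad\text{for every nonempty open }V\subset G_\fb.
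\end{equation}
Part (c) follows by letting $\F$ consist of the elements of $\fA(\lO)$ smeared with test functions supported in a small neighborhood of $1$. If instead $\F$ runs through the finite selfadjoint subsets of $\D$, the union of the algebras $\cP(G_\fb)$ is dense in $\fA$. This gives $[\fA\Omega_\lambda]=[\D\Omega_\lambda]=\Hi_\lambda$.

\emph{Step 3: invariance of $\omega_\lambda$.} Take $\Omega'=\Omega_\lambda$, and $T$ and $V$ from Lemma \ref{l5}(b). By (\ref{rs}), $S_g$ restricts to a unitary on $\K_\F$. The representation $T^g_k=S_gT_{g^{-1}kg}S_g^{-1}$ satisfies
\[
T^g_kA\Omega_\lambda=\alpha_k(A)\Omega_\lambda\qquad(A\in\cP(gV),\ k\in gVg^{-1}).
\]
If $gV\cap g'V\neq\emptyset$, then (\ref{rs}) shows that $T^g$ and $T^{g'}$ agree near $1$, hence everywhere. So $T^g=T$ for all $g$.

For $F\in\F$ and $k\in gVg^{-1}$ it follows that $T_k\alpha_g(F)T_k^{-1}=\alpha_{kg}(F)$ on $\K_\F$. The function $g\mapsto T_g^{-1}\alpha_g(F)T_g$ is thus locally constant, and so it equals $F$ on $\K_\F$. Hence $T$ implements $\alpha$ on $\cP(G_\fb)$. As $T$ fixes $\Omega_\lambda$ and $\F$ is arbitrary, $\omega_\lambda$ is $G$-invariant, and $U_\lambda$ restricts to $T$ on each $\K_\F$.

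\emph{Step 4: the remaining parts.} For $x\in\fa$ and $A\in\D$ we have $\alpha_g(\delta_xA)\Omega_0=S_g\delta_x(A)\Omega_0=0$. So $S_{g\exp x}=S_g$ on $\Hi_0$. Together with $S_{g\exp th}=S_ge^{itH}$, this shows that $g\mapsto S_g|_{\Hi_0}$ is a unitary representation on $\Hi_0$, trivial on $\exp\fa$. From $\alpha_g(A)S_g=S_gA$ we see that $\Hi_0$ is $\fA$-invariant and that this representation implements $\alpha$ there. It fixes $\Omega_0$, so $\omega_0$ is invariant.

The $\fA$-invariant spaces $\Hi_0$ and $\Hi_\lambda$ are orthogonal to each other and to $\Omega_{\tr}$. This gives the decomposition in (a). If $\omega$ is fully passive, then $z_{\tr}=0$. In that case $\K$ is $\fA$-invariant, so $\K=\Hi$, and the $z_i\in\D''$ commute with $\fA$. This proves (b).
\end{proof}

\begin{cor}\label{c2}
Let $\fa=\g$. A state on $\fA$ is fully passive for all observers if and only if it is a convex combination of $G$-invariant states, each of which either is a $\frac{2\pi}{\lambda}$-KMS-state on $\D$ for some $\lambda\in\Lambda$, or has $G$ acting trivially in its GNS-representation.
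\end{cor}
\begin{proof}
Necessity follows from Theorems \ref{t1} and \ref{t2}. Conversely, each of the listed states is fully passive. This passes to convex combinations, since the spectral measure of $u\Omega$ has Fourier transform $\omega(u^*\alpha_t(u))$, which is affine in $\omega$.
\end{proof}

\subsection{Modular Objects and Unruh-Temperature}
The algebra $\cR$ is generated by observables in the interior of the laboratory. Passivity forces it to contain all the others as well.

\begin{thm}\label{t3}
In the situation of Theorem \ref{t2}, let $\Omega_\lambda\neq0$.
\begin{enumerate}
\item The vector $\Omega_\lambda$ is cyclic and separating for $\cR z_\lambda$ on $\Hi_\lambda$. Its modular objects satisfy
\[
\Delta^{it}=U_\lambda\big(\exp(-\tfrac{2\pi}{\lambda}th)\big),\qquad JU_\lambda(\exp x)J=U_\lambda(\exp\tau_\lambda x)\quad(x\in\g).
\]
\item In the spatial setting, suppose that (\ref{pass}) holds for all $u=e^{iA}$ with $A=A^*\in\A(W)$ of compact Arveson spectrum. Then $\A(W)|_{\Hi_\lambda}=\cR z_\lambda$.
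\end{enumerate}
\end{thm}
\begin{proof}
(a) This follows from Theorem \ref{t1}(c) and Lemma \ref{l5}(c). Indeed, $U_\lambda$ restricts to $T$ on the spaces $\K_\F$, and their union is dense in $\Hi_\lambda$.

(b) As in section 3, $\omega$ is $\alpha_t$-invariant on $\A(W)$ and satisfies (\ref{second}) there. So if $Y\in\A(W)$ has spectrum in $[a,b]\subset(0,\infty)$, then $a\|Y^*\Omega\|^2\leq b\|Y\Omega\|^2$. Regard $\cR$ as a direct summand of the weak closure of $\D$ in $\A(W)$, and apply this inequality to $z_\lambda Yz_\lambda$. Since $\Hi_\lambda$ is $\A$-invariant, we get
\begin{equation}\label{max}
a\|Y^*\Omega_\lambda\|^2\leq b\|Y\Omega_\lambda\|^2 .
\end{equation}
Choose $A_n\in\cR z_\lambda$, with spectra in a fixed compact subset of $(0,\infty)$, such that $A_n\Omega_\lambda\to Y\Omega_\lambda$. By (\ref{max}) applied to $Y-A_n$, also $A_n^*\Omega_\lambda\to Y^*\Omega_\lambda$. Let $\cN$ be the commutant of $\cR z_\lambda$ on $\Hi_\lambda$. For $B\in\cN$ it follows that
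\begin{equation}\label{wc}
(\Omega_\lambda,[B,Y]\Omega_\lambda)=\lim_n\,(\Omega_\lambda,[B,A_n]\Omega_\lambda)=0 .
\end{equation}
Taking adjoints, the left side also vanishes for $Y$ with compact spectrum in $(-\infty,0)$.

Now let $B\in\cN((0,\infty))$, and let $Y\in\A(W)$ be arbitrary. The left side of (\ref{wc}) is unchanged if $Y$ is replaced by $Y_k$, where $\hat k\in C_c^\infty((-\infty,0))$ equals $1$ near $-\Spec(B)$. So it vanishes. Replacing $Y$ by $A^*YA'$ with $A,A'\in\D$ shows that $[B,Y]=0$ on $\Hi_\lambda$.

Finally let $B\in\cN$ have spectrum in $[-r,r]$. For $B'\in\cN((r,\infty))$, both $B'$ and $BB'$ commute with $Y$, so $[B,Y]B'=0$. The ranges of these $B'$ span $\Hi_\lambda$, because $\cN=J\cR z_\lambda J$ has full Connes spectrum. Hence $Y$ commutes with a weakly dense subalgebra of $\cN$, and $Y|_{\Hi_\lambda}\in\cR z_\lambda$.
\end{proof}

The following corollary contains Theorems 2 and 3 of \cite{st08}, with the hypothesis on the vector made explicit.

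\begin{cor}\label{c3}
In the spatial setting let $h$ be weakly essential, and let $U(\exp th)=e^{itM}$ fix $\Omega$. Assume that $(u\Omega,Mu\Omega)\geq0$ for all unitaries $u\in\A(W)$. Then $\Omega$ is $G$-invariant, and central projections of $\A$ decompose
\[
\Hi=\Hi_0\oplus\bigoplus_{\lambda\in\Lambda}\Hi_\lambda .
\]
On $\Hi_0$ the group $U(\exp\fa)$ acts trivially. On $\Hi_\lambda$ the vector $\Omega_\lambda$ is $\frac{2\pi}{\lambda}$-KMS for $\A(W)$, has the Reeh-Schlieder property, and has the modular objects of Theorem \ref{t3}.

If moreover $U(\exp\fa)\neq\{1\}$, and $\A$ is a factor or $\Omega$ is weakly mixing, then $\Hi=\Hi_\lambda$ for a single $\lambda$.
\end{cor}
\begin{proof}
For $x\in\g^\pm$ we have $\|U(\exp x)\Omega-\Omega\|=\|U(\exp e^{tD}x)\Omega-\Omega\|$, which tends to $0$ as $t\to\mp\infty$. So $\Omega$ is $G$-invariant, and $\omega$ is fully passive for all observers. Theorems \ref{t2} and \ref{t3} apply with $S_g=U(g)$, so that $U_i=U|_{\Hi_i}$. Weak mixing implies $P\K=\C\Omega$. Under either additional hypothesis only one $z_i$ is nonzero, and it is not $z_0$.
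\end{proof}

\subsection{Weak Locality}
Theorem \ref{t3} also identifies the exact obstruction to weak locality. The central twist that appears is the one studied in \cite{mn21}.

\begin{thm}\label{t4}
In the situation of Theorem \ref{t3}, let $g\in G$ satisfy $\Ad(g)h=-h$. Then $Z=U_\lambda(g)JU_\lambda(g)^{-1}J$ lies in the center of $U_\lambda(G)$. One has $\omega_\lambda(AB)=\omega_\lambda(BA)$ for all $A\in\D$ and $B\in\alpha_g(\D)$ if and only if $Z=1$. This is the case if $g=\exp x$ with $\tau_\lambda x=-x$ and $g^2=1$.
\end{thm}
\begin{proof}
Since $J$ normalizes $U_\lambda(G)$, the operator $Z$ lies in this group. As $\tau_\lambda$ is even in $h$, the conjugations $J$ and $J_g=U_\lambda(g)JU_\lambda(g)^{-1}$ induce the same automorphism of $U_\lambda(G)$. So $Z=J_gJ$ is central.

The Tomita operator of the transformed algebra is $J_g\Delta^{-1/2}$. Weak commutativity says that it is contained in $(J\Delta^{1/2})^*=J\Delta^{-1/2}$, which means $J_g=J$. In the last case $JU_\lambda(g)^{-1}J=U_\lambda(g)$, so $Z=U_\lambda(g^2)=1$.
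\end{proof}

\subsection{Concrete examples}\label{ex}
For a boost in Minkowski, de-Sitter or Anti-de-Sitter space-time of dimension at least $3$, one has $\fa=\g$ and $\Lambda=\{1\}$. A rotation by $\pi$ reversing the direction of the boost satisfies the last condition of Theorem \ref{t4}. We state the outcome for Minkowski space-time.

\begin{thm}
Consider a Poincar\'e covariant $C^*$-net on Minkowski space-time of dimension at least $3$. Let $\fA$ and the wedge algebras be generated by the algebras of their relatively compact subregions. A state is fully passive for all uniformly accelerated observers if and only if it is a convex combination of two invariant states, such that the Poincar\'e group acts trivially in the GNS-representation of the first, and the second is $2\pi$-KMS on every wedge.

The second state satisfies the spectrum condition. Its vector is cyclic for every wedge algebra, the modular groups are the boosts, and opposite wedge algebras commute weakly.
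\end{thm}
\begin{proof}
Here $\D$ is norm dense in the algebra of the right wedge, so only the spectrum condition remains to be shown. Let $T(s)$ implement the translation by $s(1,1,0,\dots,0)$ in the second state. It fixes $\Omega$ and maps $\cR$ into itself for $s\geq0$. Theorem \ref{t3} gives $\Delta^{it}T(s)\Delta^{-it}=T(e^{-2\pi t}s)$ and $JT(s)J=T(-s)$. By the converse of Borchers' theorem \cite{wi92}, these properties imply that $T$ has a positive generator. Lorentz covariance gives the spectrum condition.
\end{proof}

The following examples show that the hypotheses and alternatives in our theorems are needed.

\begin{description}
\item[One observer does not give global invariance.] Apply to the vacuum of a free scalar field a nontrivial Weyl operator localized in the left wedge. The resulting state agrees with the vacuum on the right wedge, so it is passive, weakly mixing and noncentral there. It is not invariant. Thus \cite[Theorem 2(a)]{st08} needs a further hypothesis, such as the one on the vector in Corollary \ref{c3}. Without it, Corollary \ref{c1} still holds.

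\item[The tracial part occurs.] Let $\A(\lO)$ be the commutative algebra generated by a Poisson process restricted to a region $\lO$ of Minkowski space-time. Its law is an invariant state, and it is passive for the boosts because $-i\omega(e^{-iA}\delta_he^{iA})=\omega(\delta_hA)=0$. Here $z_{\tr}\neq0$, so this state is not fully passive.

\item[Several temperatures occur.] Let $G=\mathrm{PSL}(2,\R)^2$ act conformally on $S^1\times S^1$. Take the essential element $h=(h_1,2h_2)$, where $h_1,h_2$ generate the standard dilations of intervals $I_1,I_2$, and let $W=I_1\times I_2$. Consider the direct sum of a left moving and a right moving chiral theory. A proper mixture of the two vacua is fully passive, with $z_1\neq0$ and $z_2\neq0$. Adding a summand with trivial group action gives $z_0\neq0$.

\item[No equilibrium can be expected on $z_0$.] Let $G=\mathrm U(2)$ act on $\fA=\fM=M_4(\C)$ through $g\oplus(\det g)^2g$, and let $h=\operatorname{diag}(i,0)$. Then $\fa=0$, and the energy levels are $1,0,3,2$. The density matrix $\operatorname{diag}(\frac13,\frac13,\frac16,\frac16)$ is $G$-invariant. It is a nonincreasing function of the energy, so it is fully passive for all observers. It is not a mixture of Gibbs states with $0\leq\beta\leq\infty$, since such a mixture gives equal weight to the levels $0$ and $1$ only if it is the trace.
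\end{description}

\section{Conclusion}
Wherever the expanding or contracting directions of the observer's flow act nontrivially, passivity alone forces equilibrium. The temperature is then an Unruh temperature or infinite, and full passivity excludes the second possibility. For weakly essential observers, invariance of the state and unitary implementability of the symmetries follow from full passivity for all conjugate observers.

Two questions remain open. First, the unitary of Lemma \ref{l4} may extract an infinite amount of energy. We do not know whether unitaries of finite energy suffice to exclude the tracial part. Second, our theorems say nothing when $\ad h$ has purely imaginary spectrum. The last example rules out a general result in that case, but there may be one for noncompact simple groups.

\begin{thebibliography}{99}
\bibitem{al82} A. B. Aleksandrov, The existence of inner functions in the ball, Mat. Sb. 118 (1982), 147--163.
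\bibitem{ar73} H. Araki, Relative Hamiltonian for faithful normal states of a von Neumann algebra, Publ. RIMS 9 (1973), 165--209.
\bibitem{ba82} C. J. K. Batty, The KMS condition and passive states, J. Funct. Anal. 46 (1982), 246--257.
\bibitem{bb99} H.-J. Borchers and D. Buchholz, Global properties of vacuum states in de Sitter space, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999), 23--40.
\bibitem{bfs00} D. Buchholz, M. Florig and S. J. Summers, The second law of thermodynamics, TCP and Einstein causality in anti-de Sitter spacetime, Class. Quantum Grav. 17 (2000), L31--L37.
\bibitem{bs04} D. Buchholz and S. J. Summers, Stable quantum systems in anti-de Sitter space: causality, independence and spectral properties, J. Math. Phys. 45 (2004), 4810--4831.
\bibitem{co73} A. Connes, Une classification des facteurs de type III, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 133--252.
\bibitem{dc82} J. de Canni\`ere, A spectral characterization of KMS states, Commun. Math. Phys. 84 (1982), 187--205.
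\bibitem{dc84} J. de Canni\`ere, Functional dependence between the Hamiltonian and the modular operator associated with a faithful invariant state of a $W^*$-dynamical system, Publ. RIMS 20 (1984), 79--96.
\bibitem{k02} B. Kuckert, Covariant thermodynamics of quantum systems: passivity, semipassivity, and the Unruh effect, Ann. Phys. 295 (2002), 216--229.
\bibitem{ma57} F. I. Mautner, Geodesic flows on symmetric Riemann spaces, Ann. of Math. 65 (1957), 416--431.
\bibitem{mn21} V. Morinelli and K.-H. Neeb, Covariant homogeneous nets of standard subspaces, Commun. Math. Phys. 386 (2021), 305--358.
\bibitem{mn24} V. Morinelli and K.-H. Neeb, From local nets to Euler elements, Adv. Math. 458 (2024), 109960; arXiv:2312.12182.
\bibitem{pw78} W. Pusz and S. L. Woronowicz, Passive states and KMS states for general quantum systems, Commun. Math. Phys. 58 (1978), 273--290.
\bibitem{st08} R. Strich, Passive states for essential observers, J. Math. Phys. 49 (2008), 022301; arXiv:0801.3529.
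\bibitem{wi92} H.-W. Wiesbrock, A comment on a recent work of Borchers, Lett. Math. Phys. 25 (1992), 157--159.
\end{thebibliography}
\end{document}
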